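# Deninger's determinant formula for foliated flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deninger conjectured that the zeta function of a flow preserving a codimension-one foliation is an alternating product of regularized determinants on reduced leafwise cohomology. For dense leaves this was known in dimension three, for flows leafwise homotopic to isometric ones. We prove it in dimension three with no isometry assumption, and we prove its graded form in every dimension. We also allow fixed points, which contribute the predicted Gamma factors. Finally, we show that the existence of the individual determinants for all flows in all dimensions is equivalent to Shapiro's conjecture for exponential sums with rational coefficients and real exponents.

## 1. Introduction

### 1.1 The problem

Let $M$ be a closed connected manifold with a transversely oriented foliation $\mathcal F$ of codimension one. Let $\phi^t$ be a flow, with generator $Z$, that maps leaves to leaves. Assume that $Z$ is transverse to $\mathcal F$ outside a union $M^0$ of finitely many compact leaves preserved by the flow. We call the flow *transverse* if $M^0=\emptyset$.

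On $M\setminus M^0$ there is a closed 1-form $\omega$ with $\ker\omega=T\mathcal F$ and $\omega(Z)=1$. Near a preserved leaf $L$, the field $Z$ induces a vector field on local transversals. Let $\kappa_L$ be its derivative at $L$. We assume throughout:

- **(H1)** Every closed orbit $\gamma\subset M\setminus M^0$ is nondegenerate. That is, if $\ell(\gamma)$ is its least period, then $\varepsilon_\gamma(k)=\operatorname{sgn}\det(1-T\phi^{k\ell(\gamma)}\mid T\mathcal F)$ is nonzero for all $k\geq1$.
- **(H2)** Every preserved leaf has $\kappa_L\ne0$ and a defining function $x$ such that $Zx/x$ has the sign of $\kappa_L$ on $L$.

We call $L$ *attracting* if $\kappa_L<0$ and *repelling* if $\kappa_L>0$. The sign condition in (H2) is automatic when all invariant measures on $L$ are supported on fixed points: average $Zx/x$ along the flow. It cannot be dropped (Remark 6.3).

Define, collecting terms with equal exponents,
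$$\zeta(s)=\exp\sum_{\gamma\subset M\setminus M^0}\sum_{k\ge1}\frac{\varepsilon_\gamma(k)}k e^{-sk\ell(\gamma)}.$$
When $\varepsilon_\gamma(k)$ is independent of $k$, this is the Euler product $\prod_\gamma(1-e^{-s\ell(\gamma)})^{-\varepsilon_\gamma}$.

Put $\Gamma_a(s)=a^{-1/2}(2\pi/a)^{-s/a}\Gamma(s/a)$. Thus $\Gamma_1$ and $\Gamma_2$ are the Euler factors at complex and real places. Set
$$\hat\zeta(s)=\zeta(s)\prod_{\kappa_L<0}\Gamma_{|\kappa_L|}(s)^{\chi(L)}\prod_{\kappa_L>0}\Gamma_{\kappa_L}(s+\kappa_L)^{\chi(L)}.$$

For a topological complex write $\bar H=\ker d/\overline{\operatorname{im}d}$. The smooth complex-valued leafwise forms, with differential $d_{\mathcal F}$, give the reduced leafwise cohomology $\bar H^n(\mathcal F)$. The Lie derivative $\Theta=\mathcal L_Z$ acts on it.

**If there is no repelling leaf, put $\mathsf H^n=\bar H^n(\mathcal F)$.** Otherwise smooth forms do not suffice: for the north–south flow on a circle, $0$ is the only eigenvalue on $C^\infty(S^1)$. We therefore allow conormal singularities along the union $M^-$ of the repelling leaves.

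Let $A_0$ consist of the leafwise forms that are smooth off $M^-$ and bounded, together with all their iterated derivatives along vector fields tangent to $M^-$. Let $A_N$ be the span of the currents $Da$, where $a\in A_0$ and $D$ is a differential operator of order at most $N$. It is a Fréchet complex, being a Hausdorff quotient of finitely many copies of $A_0$. Put
$$\mathsf H^n=\varinjlim_N\bar H^n(A_N).$$
Let $m_n(\rho)$ be the dimension of the generalized $\rho$-eigenspace of $\Theta$ on $\mathsf H^n$.

By a *divisor* we mean a function $m:\mathbb C\to\mathbb Z$, supported in a half-plane $\operatorname{Re}\rho\le C$, with $\sum_{|\rho|\le T}|m(\rho)|=O(1+T)$. For $s$ outside its support and $\operatorname{Re}z>1$, set
$$\xi_m(z,s)=\sum_\rho m(\rho)\Big(\frac{s-\rho}{2\pi}\Big)^{-z},\qquad -\pi<\arg\le\pi .$$
We say that $D_m(s)=\exp(-\partial_z\xi_m(0,s))$ *exists* if $\xi_m(\cdot,s)$ continues meromorphically to a half-plane containing $0$ and is holomorphic at $0$. By definition, $\det_\infty(\frac{s-\Theta}{2\pi}\mid\mathsf H^n)=D_{m_n}(s)$.

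Deninger's conjecture is that these determinants exist, are entire, and satisfy
$$\hat\zeta(s)=\prod_n{\det}_\infty\Big(\frac{s-\Theta}{2\pi}\,\Big|\,\mathsf H^n\Big)^{(-1)^{n+1}}.\tag{1}$$
For transverse flows in any odd dimension it is stated in [D3, §4]. There the factor $2\pi$ is omitted, which does not affect the product, by (9) below. With preserved leaves, (1) is the analogue of his conjectural formula for the completed Dedekind zeta function; see [AKM, (0.3)].

### 1.2 Previous results

Álvarez López and Kordyukov [AK2] defined distributional traces on $\bar H^n(\mathcal F)$ for transverse flows and proved a Lefschetz formula. Deninger [D2, Cor. 3.5] expressed these traces as sums over eigenvalues for conformal flows in dimension three.

Following work of Kim [K], the best result on (1) is due to Álvarez López, Kim and Morishita [AKM]. It concerns transverse flows in dimension three. For dense leaves it assumes:

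- an exponential bound on the number of closed orbits;
- that $\varepsilon_\gamma(k)$ is independent of $k$;
- that $\phi$ is leafwise homotopic to an isometric flow.

The last assumption excludes every hyperbolic 3-manifold.

With preserved leaves, Álvarez López, Kordyukov and Leichtnam [AKL2] proved a trace formula using two cohomologies and renormalized b-traces. I know of no determinant formula in that setting.

### 1.3 Results

**Theorem A.** *Let $\phi$ be transverse. On the Hilbert completion of $\bar H^n(\mathcal F)$, the spectrum of $\Theta$ consists of isolated eigenvalues of finite algebraic multiplicity. The generalized eigenvectors lie in $\bar H^n(\mathcal F)$ and span a dense subspace of it. The distributional trace of [AK2] equals $\sum_\rho m_n(\rho)e^{t\rho}$.*

**Theorem B.** *In every dimension, with or without preserved leaves, each $m_n$ is a divisor and the series defining $\zeta$ converges for large $\operatorname{Re}s$. The graded determinant $D_m$, where $m=\sum_n(-1)^{n+1}m_n$, exists, is meromorphic, and equals $\hat\zeta$. Moreover, in $\mathcal D'(0,\infty)$,*
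$$\sum_n(-1)^n\sum_\rho m_n(\rho)e^{t\rho}=\sum_\gamma\ell(\gamma)\sum_{k\ge1}\varepsilon_\gamma(k)\delta_{k\ell(\gamma)}+\sum_L\frac{\chi(L)}{|1-e^{\kappa_Lt}|}.\tag{2}$$

So the trace formula with fixed points holds on a single cohomology, as a sum over eigenvalues.

For a finitely generated subgroup $\Lambda\subset\mathbb R$, regard $\mathbb Q[\Lambda]$ as a ring of entire functions through $[\lambda]\mapsto e^{-\lambda s}$. Consider the statement:

**(S)** *For every such $\Lambda$, two coprime nonzero elements of $\mathbb Q[\Lambda]$ have finitely many common zeros.*

This is the case of rational coefficients and real exponents of Shapiro's 1958 conjecture. That conjecture is open, and it follows from Schanuel's conjecture [DMT].

**Theorem C.** *The individual determinants exist, are entire, and satisfy (1) in each of the following cases:*

1. *$\dim M\le3$.*
2. *The period group of $\omega$ on each component of $M\setminus M^0$ has rank at most two.*
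3. *The flow is transverse and $[\omega]$ lies outside a Lebesgue-null subset of $H^1(M;\mathbb R)$ that depends only on $M$.*
4. *Statement (S) is true.*

**Theorem D.** *Let $\operatorname{rank}\Lambda\ge2$, and let $P,Q\in\mathbb Q[\Lambda]$ be nonzero and coprime. There is a transverse flow on a closed orientable odd-dimensional manifold whose nonzero eigenvalues on $\bar H^3(\mathcal F)$ are exactly the nonzero common zeros of $P$ and $Q$. The determinant on $\bar H^3(\mathcal F)$ exists if and only if these zeros are finite in number.*

*Hence Deninger's conjecture for all transverse flows is equivalent to (S).*

We do not prove (S). We also do not claim density of the generalized eigenvectors when $M^0\neq\emptyset$. The "only if" part of Theorem D uses a counting bound from the preprint [Y], and nothing else depends on that bound.

### 1.4 Method

Theorem A rests on the key idea of [AKL1], which goes back to [AK1, AK2]. Leafwise ellipticity and differentiation along a transverse flow together give full ellipticity. Hence integration along the flow turns the leafwise Hodge projection into a smoothing operator.

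In §2 this idea makes a power of the resolvent of $\Theta$ trace class, which replaces the isometry assumption in Theorem A. For the remaining theorems, in §5 we identify the mapping cone of $\Theta-s$ with the elliptic Novikov complex $d-s\omega$. The eigenvalues are then computed by Alexander polynomials, which Fried [Fr] related to closed orbits.

The collar computations follow those of [AKL2]. The unequal treatment of attractors and repellers is borrowed from the theory of Ruelle resonances, as in [DR].

## 2. Proof of Theorem A

Fix a bundle-like metric. Let $\Pi$ be the orthogonal projection onto the $L^2$-kernel $\mathcal H$ of the leafwise Laplacian $\Delta_{\mathcal F}$ in degree $n$. We use the following results [AKL1, Thm. 7.5, Cor. 7.6, Prop. 9.6].

- The projection $\Pi$ is continuous on smooth forms and induces a topological isomorphism $\bar H^n(\mathcal F)\cong\mathcal H\cap C^\infty$.
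- For every Sobolev order $j$ and compact interval $I$ there are $C,N$ such that, for smooth $f$ supported in $I$,
$$\Big\|\int f(t)\phi^{t*}e^{-\Delta_{\mathcal F}}dt\Big\|_{L^2\to H^j}\le C\|f\|_{C^N}.$$

The flow acts on $\mathcal H$ by the strongly continuous group $U_t=\Pi\phi^{t*}$, with generator $\Theta$. Put $U(f)=\int f(t)U_t\,dt$. The two results show that for each $j$ there is an $N$ such that $U(f):\mathcal H\to H^j$ is bounded for every $f\in C_c^N(-1,1)$.

Take $k=N+2$, and let $g$ be $t_+^{k-1}/(k-1)!$ times a cutoff equal to $1$ near $0$. Then $g\in C_c^N(-1,1)$ and $g^{(k)}=\delta_0+f$ with $f$ smooth. Integration by parts gives
$$v=(-1)^kU(g)\Theta^kv-U(f)v\qquad(v\in\operatorname{Dom}\Theta^k).$$
Thus $\operatorname{Dom}\Theta^k\subset H^j$ continuously.

Let $G=(s_0-\Theta)^{-1}$, with $s_0$ large and real. Taking $j>\dim M$ shows that some power $G^k$ is trace class. So the spectrum of $\Theta$ consists of isolated eigenvalues of finite algebraic multiplicity. Generalized eigenvectors lie in the domain of every power of $\Theta$, so they are smooth.

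We prove density by a Keldysh-type argument. Let $E\subset\mathcal H$ be the closed span of the generalized eigenvectors. It is invariant under the group. Let $\Theta'$ and $G'$ be the generator and resolvent induced on $\mathcal H/E$.

For $\lambda\ne0$, let $P_\lambda$ be the Riesz projection of $G$ at $\lambda$. The operator $G-\lambda+P_\lambda$ is invertible, its inverse preserves $E$, and it induces $G'-\lambda$. Hence $K=G'^k$ is a quasinilpotent trace-class operator. Such an operator satisfies
$$\|(1-\lambda K)^{-1}\|\le e^{|\lambda|\,\|K\|_1}$$
by [GK, Ch. V, §5]. With $w=s_0-s$, it follows that
$$(s-\Theta')^{-1}=G'\big(1+wG'+\dots+(wG')^{k-1}\big)(1-w^kK)^{-1}$$
is entire of finite order. Since $\Theta'$ generates a group, this resolvent is $O(1/|\operatorname{Re}s|)$ outside a vertical strip. By the Phragmén–Lindelöf and Liouville theorems it vanishes. Therefore $E=\mathcal H$.

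For any $k$, a smooth $v\in\mathcal H$ can be written as $G^ku$. Approximating $u$ in $\mathcal H$ by sums of generalized eigenvectors, with $k$ large, approximates $v$ by such sums in any prescribed $H^j$. This proves density in $\bar H^n(\mathcal F)$.

Finally, orthonormalize a list of Jordan chains. In the resulting basis of $\mathcal H$, the trace-class operator $U(f)$ is triangular, with diagonal entries $\int f(t)e^{t\rho}dt$. Its trace is by definition the distributional trace of [AK2] evaluated on $f$. ∎

## 3. Two lemmas on generalized eigenspaces

Let $V$ be a $\mathbb C[\Theta]$-module, let $\rho\in\mathbb C$, and put $T=\Theta-\rho$. Call $V$ *finite at $\rho$* if it is a direct sum of submodules $V_\rho\oplus V'$, where $V_\rho$ is finite-dimensional, $T$ is nilpotent on $V_\rho$, and $T$ is bijective on $V'$.

By Fitting's lemma, this holds exactly when $\dim\ker T^k$ and $\dim\operatorname{coker}T^k$ are bounded in $k$. Then $V_\rho=\ker T^k$ and $V'=\operatorname{im}T^k$ for large $k$.

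**Lemma 3.1.** *Finiteness at $\rho$ is preserved by kernels, cokernels and extensions. On such modules, $V\mapsto V_\rho$ is exact.*

*Proof.* Module maps preserve both summands. This handles kernels, cokernels and exactness. For extensions, apply the snake lemma to $T^k$. ∎

**Lemma 3.2.** *Let $A$ be a Fréchet complex and $\Theta$ a continuous chain map. If $H^n(A)$ is finite at $\rho$, then so is $\bar H^n(A)$, and $H^n(A)_\rho\cong\bar H^n(A)_\rho$.*

*Proof.* Let $\mathcal Z$ and $\mathcal B$ be the cocycles and coboundaries in degree $n$. Let $\mathcal Z'\subset\mathcal Z$ be the preimage of $H^n(A)'$. For large $k$, it is the image of the map
$$\mathcal Z\oplus A^{n-1}\to\mathcal Z,\qquad (u,a)\mapsto T^ku+da.$$
It has finite codimension, so it is closed by the open mapping theorem. Thus
$$\bar H^n(A)=H^n(A)_\rho\oplus\mathcal Z'/\overline{\mathcal B},$$
and $T$ is surjective on the second summand.

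For injectivity, suppose $u\in\mathcal Z'$ and $Tu=\lim b_i$ with $b_i\in\mathcal B$. The map $\mathcal Z'\oplus A^{n-1}\to\mathcal Z'$ given by $(v,a)\mapsto Tv+da$ is surjective, hence open. So $Tu-b_i=Tu_i+da_i$ with $u_i\to0$ in $\mathcal Z'$. Injectivity of $T$ on $H^n(A)'$ gives $u-u_i\in\mathcal B$. Hence $u\in\overline{\mathcal B}$. ∎

## 4. The zeta function and Alexander polynomials

### 4.1 Removing collars

Let $L$ be a preserved leaf. A smooth vector field on a line is linearizable at a simple zero. So near $L$ there are positively oriented local first integrals $x_i$ of $\mathcal F$ with $Zx_i=\kappa_Lx_i$. Their transition maps commute with dilations and are therefore linear.

Let $x^*$ be a positively oriented defining function as in (H2), and write $(x^*/x_i)|_L=e^{g_i}$. Extend $g_i$ by a tubular projection. Then $x=e^{g_i}x_i$ and the closed form $\eta=dg_i$ on $L$ are independent of $i$. After rescaling $x$, we obtain disjoint collars $(-2,2)\times L$ on which
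$$T\mathcal F=\ker(dx-x\eta),\qquad \kappa_L\,Zx/x>0 .$$

Let $W$ be $M$ with the sets $\{|x|<1\}$ removed. The field $Z$ is transverse to $\partial W$. It exits along the part $\partial_+W$ adjacent to attracting leaves, and it enters along the rest. All closed orbits outside $M^0$ lie in the interior of $W$.

We treat one component of $W$ at a time. Let $\Lambda$ be the period group of $\omega$ on it. Let $\tilde W$ be the associated $\Lambda$-cover, on which $\omega=dh$. Put $R=\mathbb Q[\Lambda]$, a Laurent polynomial ring. A triangulation gives a finite free $R$-complex
$$C=C_*(\tilde W,\partial_+\tilde W;\mathbb Q).$$
Call an element of $R$ *normalized* if it has the form $1+\sum_{\lambda>0}a_\lambda e^{-\lambda s}$.

### 4.2 Fried's identity

The next proposition is a form of Fried's theorem [Fr]. We include a proof because we need it at the level of chain complexes.

**Proposition 4.1.** *The complex $C$ is chain homotopy equivalent to the cone of $1-F$, where $F$ is an endomorphism of a finite free $R$-complex. Each $\det(1-F_n)$ is normalized, and the closed orbits in $W$ have zeta function*
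$$\zeta_W=\prod_n\det(1-F_n)^{(-1)^{n+1}}.$$
*In particular, its defining series converges absolutely for large $\operatorname{Re}s$.*

*Proof.* Approximate $\omega$ by a closed form with rational periods. This gives $\theta:W\to\mathbb R/\mathbb Z$ with $Z\theta>0$. We may assume that $0$ is a regular value on $\partial W$. Put $\Sigma=\theta^{-1}(0)$ and $\Sigma_+=\Sigma\cap\partial_+W$.

Cut $W$ along $\Sigma$. This gives a manifold $V$ with faces $\Sigma^0$ and $\Sigma^1$, and a part $V_+$ coming from $\partial_+W$. The flow deformation retracts $V$ onto $\Sigma^1\cup V_+$, since the hitting time is finite and, by transversality, continuous.

The retraction induces the equivariant return map $\tilde F$ of the pointed complex $X=\tilde\Sigma/\tilde\Sigma_+$. Points that exit before returning go to the base point. Consider the exact sequence
$$0\to C_*(\tilde\Sigma,\tilde\Sigma_+)\xrightarrow{i_1-i_0}C_*(\tilde V,\tilde V_+)\to C\to0 .$$
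Here $i_1$ is an equivalence and $i_0\simeq i_1F$, where $F$ is induced by a cellular approximation of $\tilde F$. This proves the first assertion.

Return times are at least some $c>0$. Triangulate $\Sigma$ so finely that $h$ varies by less than $c/2$ on each lifted simplex. By induction on skeleta, choose the approximation to send each cell into the smallest subcomplex containing its image under $\tilde F$. If a simplex $\tau$ occurs in $F\sigma$, then
$$\min_\tau h\ge\min_\sigma h+c/2.$$
So all exponents in $\operatorname{tr}F_n^k$ are at least $kc/2$. Hence $\det(1-F_n)=\exp(-\sum_k\operatorname{tr}F_n^k/k)$ as formal Dirichlet series, and this determinant is normalized.

We claim that
$$\sum_n(-1)^n\operatorname{tr}F_n^k=\sum_y\operatorname{ind}(y)\,[t_k(y)].\tag{3}$$
Here $y\in\Sigma$ runs over the fixed points of the $k$-th return map, and $t_k(y)$ is the elapsed time. By (H1), these fixed points are finite in number.

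To prove (3), take a finite quotient $\bar\Lambda$ of $\Lambda$ and $g\in\bar\Lambda$. Apply the Lefschetz–Hopf theorem to $g^{-1}\tilde F^k$ on the corresponding finite quotient of $X$. The map is constant near the base point, which therefore has index one. We obtain $|\bar\Lambda|$ times the equality of the $g$-coefficients in (3). Since $\Lambda$ is residually finite, (3) follows.

An orbit $\gamma$ meeting $\Sigma$ in $d$ points contributes $d\,\varepsilon_\gamma(j)[j\ell(\gamma)]$ when $k=jd$. Divide (3) by $k$ and sum over $k$. ∎

### 4.3 Alexander polynomials and a correction term

Proposition 4.1 shows that $C$ is acyclic over the fraction field of $R$. Consider the minors of $\partial:C_{n+1}\to C_n$ whose size is the rank of this map; the empty minor is $1$. Let $\Delta_n$ be their normalized greatest common divisor. Let $J_n$ be the ideal generated by the minors divided by $\Delta_n$. No prime of height one contains $J_n$.

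Let $\mathcal O\supset R$ be a discrete valuation ring with valuation $v$. By Smith normal form, the length of $H_n(C\otimes\mathcal O)$ is the least valuation of these minors. Since $1-F$ is injective, $C\otimes\mathcal O$ is quasi-isomorphic to the complex of its cokernels. Therefore
$$\sum_n(-1)^n\operatorname{length}H_n(C\otimes\mathcal O)=\sum_n(-1)^nv(\det(1-F_n)).\tag{4}$$

First take for $\mathcal O$ the localizations of $R$ at primes of height one. By unique factorization and our normalization,
$$\zeta_W=\prod_n\Delta_n^{(-1)^{n+1}}.\tag{5}$$

Next take the ring $\mathcal O_\rho$ of holomorphic germs at $\rho$. Define
$$\mu_n(\rho)=\operatorname{length}H_n(C\otimes\mathcal O_\rho),\qquad e_n(\rho)=\min_{f\in J_n}\operatorname{ord}_\rho f .$$
Then (4) and (5) give
$$\mu_n=\operatorname{div}\Delta_n+e_n,\qquad\sum_n(-1)^ne_n=0.\tag{6}$$

A nonzero element of $R$ has its zeros in a vertical strip. By Jensen's formula, $O(1+T)$ of them lie in $|s|\le T$. So $\mu_n$ and $e_n$ are divisors supported in a vertical strip.

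If $W$ is disconnected, we multiply the $\Delta_n$ and add the $\mu_n$ and $e_n$ over its components.

## 5. The eigenvalues

Let $A_W$ be the complex of smooth leafwise forms on $W$ that vanish to infinite order on $\partial_+W$.

**Proposition 5.1.** *The module $H^n(A_W)$ is finite at every $\rho$, and $\dim H^n(A_W)_\rho=\mu_n(\rho)$.*

*Proof.* Identify leafwise forms with forms annihilated by $\iota_Z$. Every form on $W$ is uniquely $\alpha+\omega\wedge\beta$ with $\alpha,\beta$ leafwise, and
$$(d-s\,\omega\wedge)(\alpha+\omega\wedge\beta)=d_{\mathcal F}\alpha+\omega\wedge\big((\Theta-s)\alpha-d_{\mathcal F}\beta\big).$$
So the cone of $\Theta-s$ on $A_W$ is the Novikov complex of forms vanishing to infinite order on $\partial_+W$.

Take coefficients in $O_k=\mathcal O_\rho/(s-\rho)^k$. On $\tilde W$ we have $d-s\,\omega\wedge=e^{sh}\,d\,e^{-sh}$. By the de Rham theorem with local coefficients, the cone therefore has the cohomology of $\operatorname{Hom}_R(C,O_k)$. By Smith normal form, its dimension in degree $n$ is $\mu_n(\rho)+\mu_{n-1}(\rho)$ for all large $k$.

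For any $\mathbb C[\Theta]$-module $V$, the kernel and cokernel of $\Theta-s$ on $V\otimes O_k$ are isomorphic to those of $(\Theta-\rho)^k$ on $V$. To see this, expand in powers of $s-\rho$. The long exact sequence of the cone now gives, for large $k$,
$$\dim\ker\big((\Theta-\rho)^k\mid H^n(A_W)\big)+\dim\operatorname{coker}\big((\Theta-\rho)^k\mid H^{n-1}(A_W)\big)=\mu_n(\rho)+\mu_{n-1}(\rho).$$
Thus every $H^n(A_W)$ is finite at $\rho$. The left side is then $\dim H^n(A_W)_\rho+\dim H^{n-1}(A_W)_\rho$. Induction on $n$ finishes the proof. ∎

For transverse flows, Lemma 3.2 now gives $m_n=\mu_n$. We turn to preserved leaves.

Adding a leafwise vector field to $Z$ does not change $\Theta$ on cohomology, by Cartan's formula. So in the rest of this section we may take $Z=\kappa_Lx\partial_x$ near $[-1,1]\times L$. There a leafwise form is an $\Omega(L)$-valued function of $x$, and
$$d_{\mathcal F}=d_L+\eta\wedge x\partial_x,\qquad\Theta=\kappa_L\,x\partial_x .$$
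Near a repelling leaf, the elements of $A_N$ are exactly the currents $\partial_x^Nb$ with $b$ locally in $A_0$. This follows from the Leibniz rule and the fact that $A_0$ is locally stable under integration in $x$.

Fix $N$. For attracting $L$, let $A_L$ be the complex of smooth leafwise forms on $[-1,1]\times L$. For repelling $L$, let $A_L$ consist of the elements of $A_N$ supported in $[-1,1]\times L$. Restriction gives exact sequences
$$0\to A'\to A_N\to\bigoplus_{\kappa_L<0}A_L\to0,\qquad 0\to\bigoplus_{\kappa_L>0}A_L\to A'\to A_W\to0,\tag{7}$$
the first of which defines $A'$.

Let $p_L$ be the indicator function of the set $\{-k|\kappa_L|\}$, where $k\ge0$ for attracting $L$ and $k\ge1$ for repelling $L$.

**Lemma 5.2.** *If $\operatorname{Re}\rho>-N|\kappa_L|$, then $H^n(A_L)$ is finite at $\rho$. Its $\rho$-part is $H^n(L,d+\frac{\rho}{\kappa_L}\eta\wedge)$ if $p_L(\rho)=1$, and zero otherwise.*

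*Proof.* Write $\kappa=\kappa_L$. In the attracting case, Taylor's formula splits the complex as
$$A_L=\bigoplus_{k<N}x^k\Omega(L)\oplus x^NA_L .$$
On the $k$-th summand, $d_{\mathcal F}=d+k\eta\wedge$ and $\Theta=k\kappa$. On the last summand, $\rho-\Theta$ has the inverse
$$x^Nb\longmapsto x^N\int_0^\infty e^{-(\rho+N|\kappa|)t}\,b(e^{\kappa t}x)\,dt .$$

In the repelling case, the moments $\alpha\mapsto\int x^k\alpha\,dx$, for $0\le k<N$, map $A_L$ onto $\bigoplus_{k<N}\Omega(L)$. On the $k$-th summand they transform $d_{\mathcal F}$ into $d-(k+1)\eta\wedge$, and $\Theta$ into $-(k+1)\kappa$.

The kernel consists of the currents $\partial_x^Nb$ with $b\in A_0$ supported in $|x|\le1$. Indeed, the $N$-th primitive of $\alpha$ that vanishes for $x<-1$ also vanishes for $x>1$ exactly when the moments vanish. On this kernel, $\rho-\Theta$ has the inverse
$$\partial_x^Nb\longmapsto\partial_x^N\int_0^\infty e^{-(\rho+N\kappa)t}\,b(e^{\kappa t}x)\,dt .$$
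Lemma 3.1 completes the proof. ∎

**Proposition 5.3.** *Each $m_n$ is a divisor, and*
$$\sum_n(-1)^nm_n=\sum_n(-1)^n\operatorname{div}\Delta_n+\sum_L\chi(L)\,p_L.\tag{8}$$
*There are integers $b_n(L)$ such that $m_n-\mu_n-\sum_Lb_n(L)p_L$ has finite support.*

*Proof.* Fix $\rho$ and take $N$ large. By (7), Proposition 5.1 and Lemmas 3.1 and 5.2, the module $H^n(A_N)$ is finite at $\rho$. The moment maps are compatible with $A_N\subset A_{N+1}$. By the five lemma, this inclusion induces an isomorphism on $\rho$-parts. Lemma 3.2 then gives
$$m_n(\rho)=\dim H^n(A_N)_\rho .$$
Taking Euler characteristics of the $\rho$-parts in (7), and using (6), gives (8).

It remains to prove the last assertion, which implies that $m_n$ is a divisor. Outside the supports of the $p_L$ we have $m_n=\mu_n$. So we need only consider real $\rho\ll0$, where $H^*(A_W)_\rho=0$.

Let $\tilde L$ be the cover associated with the period group $\Lambda_L$ of $\eta$, and write $\eta=dg$ on it. After inverting one nonzero element $q\in\mathbb C[\Lambda_L]$, the cycles, boundaries and homology of its cellular chain complex become free. Let $b_n(L)$ be the rank of the homology in degree $n$.

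The character $\lambda\mapsto e^{u\lambda}$ does not annihilate $q$ when $u$ is real and $|u|$ is large. For such $u$, the space $H^n(L,d+u\eta\wedge)$ has dimension $b_n(L)$. Moreover, a class $[\alpha]$ in it vanishes if $\int_ce^{ug}\alpha=0$ for all compact cycles $c$ in $\tilde L$.

By (7), it now suffices to show that
$$\bigoplus_{\kappa_L>0}H^n(A_L)_\rho\to H^n(A_N)_\rho$$
is injective for all $n$. A class on the left is represented in each collar by $\delta^{(k)}(x)\alpha$, where $\rho=-(k+1)\kappa_L$ and $(d-(k+1)\eta\wedge)\alpha=0$.

On the lifted collar, $y=xe^{-g}$ is constant on leaves, and the representative becomes $\delta^{(k)}(y)\,e^{-(k+1)g}\alpha$. Suppose it is $d_{\mathcal F}$-exact. Integrate over $\{y\}\times c$ for small $y$. Stokes' theorem gives
$$\delta^{(k)}(y)\int_ce^{-(k+1)g}\alpha=0$$
as a distribution in $y$. Hence $[\alpha]=0$. ∎

## 6. Proofs of Theorems B and C

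Call a divisor $m$ *regular* if both of the following hold:

- each $\xi_m(\cdot,s)$ continues to $\operatorname{Re}z>-1$, with at most a simple pole at $z=1$;
- $D_m$ extends to a meromorphic function on $\mathbb C$ with divisor $m$.

Regular divisors form a group containing those of finite support, and $D_{m+m'}=D_mD_{m'}$. The next computations are of a standard type; compare [D1, MP].

**Lemma 6.1.**

1. *For $a>0$, the indicator function of $\{-ka:k\ge0\}$ is regular, with determinant $\Gamma_a(s)^{-1}$.*
2. *If $P\in R$ is normalized, then $\operatorname{div}P$ is regular, with determinant $P$.*
3. *For such $P$, write $P'/P=\sum_{\lambda>0}c_\lambda e^{-\lambda s}$ for large $\operatorname{Re}s$. Then $\sum_{P(\rho)=0}e^{t\rho}=\sum_\lambda c_\lambda\delta_\lambda$ in $\mathcal D'(0,\infty)$, counting multiplicities.*

*Proof.* To prove regularity, it suffices to continue $\xi_m(\cdot,s_0)$ for one $s_0$. Indeed, for bounded $s$ and large $\rho$ in the support,
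$$(s-\rho)^{-z}=(s_0-\rho)^{-z}-z(s-s_0)(s_0-\rho)^{-z-1}+O(|\rho|^{-\operatorname{Re}z-2}),$$
locally uniformly in $z$. The remainders sum to a function holomorphic in $(z,s)$ for $\operatorname{Re}z>-1$. The factor $z$ cancels the possible pole of the second sum at $z=0$. The finitely many omitted $\rho$ contribute the factors $((s-\rho)/2\pi)^{m(\rho)}$ to $D_m$.

(1) Here $\xi(z,s)=(a/2\pi)^{-z}\zeta_H(z,s/a)$, where $\zeta_H$ is the Hurwitz zeta function. Use $\zeta_H(0,u)=\frac12-u$ and Lerch's formula $\partial_z\zeta_H(0,u)=\log(\Gamma(u)/\sqrt{2\pi})$.

(2) Hadamard factorization gives, for large $\operatorname{Re}s$,
$$\sum_\rho(s-\rho)^{-2}=-(P'/P)'(s)=\sum_\lambda c_\lambda\lambda e^{-\lambda s}.\tag{$*$}$$
Replace $s$ by $s+u$, multiply by $u^{1-z}$ with $1<\operatorname{Re}z<2$, and integrate over $u>0$. For $\operatorname{Re}w>0$ we have $|w+u|\ge(|w|+u)/\sqrt2$, which justifies Fubini's theorem, and
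$$\int_0^\infty u^{1-z}(w+u)^{-2}du=\Gamma(z)\Gamma(2-z)w^{-z}.$$
We obtain
$$\sum_\rho(s-\rho)^{-z}=\frac1{\Gamma(z)}\sum_\lambda c_\lambda\lambda^{z-1}e^{-\lambda s}.\tag{9}$$
The right side is entire in $z$ and vanishes at $z=0$. Its derivative there is $\sum c_\lambda\lambda^{-1}e^{-\lambda s}=-\log P(s)$. So the determinant equals $P$ for large $\operatorname{Re}s$, and hence everywhere.

(3) For $f\in C_c^\infty(0,\infty)$, put $\psi(s)=\int f(t)t^{-1}e^{st}dt$. For large $c$, Fourier inversion gives
$$\int f(t)e^{t\rho}dt=\frac1{2\pi i}\int_{\operatorname{Re}s=c}\psi(s)(s-\rho)^{-2}ds .$$
The function $\psi$ decays rapidly on this line, so we may sum over $\rho$ and insert $(*)$. The result is $\sum c_\lambda f(\lambda)$. ∎

**Lemma 6.2.** *Let $m\ge0$ be a divisor of infinite support with $\sum_{|\rho|\le T}m(\rho)=O(T^\epsilon)$ for every $\epsilon>0$. Then $D_m(s)$ exists for no $s$.*

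*Proof.* The series $\xi_m$ converges for $\operatorname{Re}z>0$. For real $0<z<1/4$, each term has real part at least half its modulus. Hence $\operatorname{Re}\xi_m(z,s)\to\infty$ as $z\downarrow0$. ∎

**Proof of Theorem B.** Convergence of the series for $\zeta$ is in Proposition 4.1, and the $m_n$ are divisors by Proposition 5.3. By (8) and Lemma 6.1, $m=\sum(-1)^{n+1}m_n$ is regular, and
$$D_m=\prod_n\Delta_n^{(-1)^{n+1}}\prod_LD_{p_L}^{-\chi(L)}.$$
By (5) and Lemma 6.1(1), this equals $\hat\zeta$.

For (2), identity (5) gives
$$\sum_n(-1)^n\frac{\Delta_n'}{\Delta_n}=-\frac{\zeta'}\zeta=\sum_{\gamma,k}\ell(\gamma)\varepsilon_\gamma(k)e^{-sk\ell(\gamma)}.$$
Combine this with (8), Lemma 6.1(3), and the identity $\sum_\rho p_L(\rho)e^{t\rho}=|1-e^{\kappa_Lt}|^{-1}$ for $t>0$. ∎

**Proof of Theorem C.** By (6), Proposition 5.3 and Lemma 6.1, each $m_n-e_n$ is regular. Suppose every $e_n$ has finite support. Then every $m_n$ is regular, its determinant is entire because $m_n\ge0$, and (1) follows from Theorem B.

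We check finiteness of the support on each component of $W$. Put $r=\operatorname{rank}\Lambda$, and choose a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$. The zero set $Y_n\subset(\mathbb C^*)^r$ of $J_n$ has codimension at least two. We have $e_n(\rho)>0$ exactly when $(e^{-\rho\lambda_i})_i\in Y_n$.

*Case 2.* If $r\le1$, then $Y_n$ is empty. If $r=2$, then $Y_n$ is finite and $\rho\mapsto(e^{-\rho\lambda_1},e^{-\rho\lambda_2})$ is injective.

*Case 1.* We may assume $r\ge2$. Put $d=\dim M$. Proposition 5.1 gives $\mu_n=0$ for $n\ge d$.

Suppose $\mu_0(\rho)>0$ or $\mu_{d-1}(\rho)>0$. Then $(W,\partial_+W)$ has nonzero cohomology in degree $0$ or $d$, with coefficients in the character $\lambda\mapsto e^{-\rho\lambda}$. By Poincaré–Lefschetz duality, this character is trivial or is the orientation character. Thus $e^{2\rho\lambda}=1$ for all $\lambda\in\Lambda$, which forces $\rho=0$.

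So $e_0$ and $e_{d-1}$ are supported at $0$. When $d=3$, so is $e_1=e_0+e_2$, by (6).

*Case 3.* Identify $[\omega]$ with its vector of periods in $\mathbb R^{b_1(M)}$. Outside a null set these periods are rationally independent. Then $\Lambda=H_1(M;\mathbb Z)/\text{torsion}$, and $Y_n$ does not depend on $\omega$.

If $e_n(\rho)>0$ for some $\rho\ne0$, then $[\omega]\in\mathbb C^*\cdot\exp^{-1}(Y_n)$. This set is a countable union of complex submanifolds of $\mathbb C^r$ of dimension at most $r-1$. Each of them meets $\mathbb R^r$ in a null set.

*Case 4.* By prime avoidance, $J_n$ contains two coprime nonzero elements. Apply (S) to them. ∎

**Remark 6.3.** The sign condition in (H2) is needed. On $(\mathbb R/2\pi\mathbb Z)^2$, take $T\mathcal F=\ker(dx-\sin x\,dy)$ and
$$Z_v=\sin x\,\partial_x+v(x)(\partial_y+\sin x\,\partial_x).$$
All these fields induce the same $\Theta$ on cohomology and have the same $\kappa_L$. For $v=1$ we have $\zeta=1$. For $v=2\cos x-1$, which violates (H2), we have $\zeta=(1-e^{-2\pi s})^{-2}$.

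## 7. Proof of Theorem D

Let $\mathrm{Nov}_\pm$ be the ring of series $\sum_{\lambda\in\Lambda}a_\lambda[\lambda]$ with integer coefficients whose exponents tend to $\pm\infty$. We use three known results.

**(a)** The rings $\mathrm{Nov}_\pm$ are Euclidean. The localization of $\mathbb Z[\Lambda]$ at the elements that become invertible in $\mathrm{Nov}_\pm$ is a principal ideal domain [Fa, Ch. 1].

**(b)** Latour's theorem [La], as stated in [Sc, Thm. 1.1]: on a closed connected manifold of dimension at least six, a real cohomology class of degree one contains a nowhere vanishing closed form if it is controlled 1-connected and its Novikov complex is acyclic with zero Whitehead torsion.

**(c)** Two coprime exponential sums have $O(\log^BT)$ common zeros in $|s|\le T$, for some $B$ [Y, Cor. 1.4]. According to [Y], this was also noted by Binyamini.

Suppose the fundamental group is $\Lambda$ and the class is the inclusion $\Lambda\subset\mathbb R$. Controlled connectivity then holds, because slabs in $\Lambda\otimes\mathbb R$ are contractible. The torsion lies in $K_1(\mathrm{Nov}_\pm)$ modulo the units $\pm[\lambda](1+\text{higher terms})$. This group is zero, because the ring is Euclidean and has no other units. So in (b) only acyclicity needs checking.

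**The complex.** Rescale $P,Q$ to primitive elements of $\mathbb Z[\Lambda]$. They are coprime there, so by (a) they generate the unit ideal of $\mathrm{Nov}_\pm$.

Let $T^r$ be a torus with fundamental group $\Lambda$. Attach two 4-cells to $T^r\vee S^3$ along $P,Q\in\pi_3=\mathbb Z[\Lambda]$. The universal cover is 2-connected, so its Hurewicz map in degree four is onto. Attach a 5-cell along a class representing the cycle $(-Q,P)$. Call the resulting complex $K$.

The chain complex of $(\tilde K,\tilde T^r)$ is the Koszul complex of $(P,Q)$, placed in degrees $3,4,5$. The chain complex of $\tilde T^r$ is the Koszul complex of the elements $1-[\lambda_i]$. Both are contractible over $\mathrm{Nov}_\pm$, and hence so is the chain complex of $\tilde K$.

**The manifold.** Put $d=\dim K\geq5$. Let $M$ be the boundary of a smooth regular neighbourhood of a $d$-dimensional simplicial model of $K$ in $\mathbb R^{2d+2}$. It is orientable, of dimension $2d+1$, and $M\to K$ is $(d+1)$-connected.

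Thus $M$ and $K$ have the same homology and cohomology, with any local coefficients, in degrees at most $d$. By Poincaré duality, the Novikov homology of $M$ vanishes in all degrees. By (b), the class $\pi_1M=\Lambda\subset\mathbb R$ contains a nowhere vanishing closed form $\omega$.

**The flow.** By the Kupka–Smale theorem, choose a vector field $Z'$ with $\omega(Z')>0$ whose closed orbits are hyperbolic. Then $Z=Z'/\omega(Z')$ preserves $\omega$. It generates a transverse flow for $T\mathcal F=\ker\omega$, and it satisfies (H1).

**The eigenvalues.** Let $\rho\ne0$. Since $r\ge2$, some $1-e^{-s\lambda_i}$ is a unit in $\mathcal O_\rho$. So the torus complex is acyclic over $\mathcal O_\rho$, and
$$H_3(M;\mathcal O_\rho)=H_3(K;\mathcal O_\rho)=\mathcal O_\rho/(P,Q).$$
By Proposition 5.1 and Lemma 3.2,
$$m_3(\rho)=\min(\operatorname{ord}_\rho P,\operatorname{ord}_\rho Q).$$

If the common zeros are finite in number, the determinant exists. Suppose they are infinite in number. Their multiplicities are bounded by the number of terms of $P$, by a Vandermonde argument. Then (c) and Lemma 6.2 show that the determinant does not exist.

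Statement (S) is trivial in rank at most one, where $\mathbb Q[\Lambda]$ is a principal ideal domain. So Deninger's conjecture for transverse flows implies (S). The converse is case 4 of Theorem C. ∎

## References

- [AK1] J. A. Álvarez López, Y. A. Kordyukov, *Long time behavior of leafwise heat flow for Riemannian foliations*, Compositio Math. 125 (2001).
- [AK2] J. A. Álvarez López, Y. A. Kordyukov, *Distributional Betti numbers of transitive foliations of codimension one*, in Foliations: Geometry and Dynamics, World Scientific, 2002.
- [AKL1] J. A. Álvarez López, Y. A. Kordyukov, E. Leichtnam, *Analysis on Riemannian foliations of bounded geometry*, arXiv, May 2019.
- [AKL2] J. A. Álvarez López, Y. A. Kordyukov, E. Leichtnam, *A trace formula for foliated flows*, arXiv:2402.06671.
- [AKM] J. A. Álvarez López, J. Kim, M. Morishita, *Regularized determinant formulas for the zeta functions of 3-dimensional Riemannian foliated dynamical systems*, arXiv:2410.20758.
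- [D1] C. Deninger, *Local L-factors of motives and regularized determinants*, Invent. Math. 107 (1992).
- [D2] C. Deninger, *Number theory and dynamical systems on foliated spaces*, arXiv:math/0204110.
- [D3] C. Deninger, *Analogies between analysis on foliated spaces and arithmetic geometry*, arXiv:0709.2801.
- [DMT] P. D'Aquino, A. Macintyre, G. Terzo, *From Schanuel's conjecture to Shapiro's conjecture*, Comment. Math. Helv. 89 (2014).
- [DR] N. V. Dang, G. Rivière, *Spectral analysis of Morse–Smale gradient flows*, Ann. Sci. Éc. Norm. Supér. 52 (2019).
- [Fa] M. Farber, *Topology of Closed One-Forms*, AMS, 2004.
- [Fr] D. Fried, *Homological identities for closed orbits*, Invent. Math. 71 (1983).
- [GK] I. Gohberg, M. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.
- [K] J. Kim, *On the leafwise cohomology and dynamical zeta functions for fiber bundles over the circle*, arXiv:1712.04181; *Leafwise cohomological expression of dynamical zeta functions on foliated dynamical systems*, arXiv:1912.02159.
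- [La] F. Latour, *Existence de 1-formes fermées non singulières dans une classe de cohomologie de de Rham*, Publ. Math. IHÉS 80 (1994).
- [MP] V. Muñoz, R. Pérez-Marco, *Unified treatment of explicit and trace formulas via Poisson–Newton formula*, Comm. Math. Phys. 336 (2015).
- [Sc] D. Schütz, *Controlled connectivity of closed 1-forms*, Algebr. Geom. Topol. 2 (2002).
- [Y] Q.-Y. Yao, *Structure of common zeros of exponential polynomials*, arXiv:2612.14963.
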